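\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.90in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On short proofs for approximate equilibria in linear congestion games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-0.4in}
\begin{abstract}
We give short, self-contained proofs of the bounds of Christodoulou,
Koutsoupias and Spirakis on the price of anarchy and the price of
stability of $\epsilon$-Nash equilibria in atomic and non-atomic linear
congestion games. The hardest of these is the bound
$(1+\sqrt3)/(\epsilon+\sqrt3)$ on the atomic price of stability. Earlier
proofs verify it with multipliers that depend on $\epsilon$ and an
integer inequality with irrational coefficients. We derive it in a few
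lines, by separating what the players pay alone from what they pay for
each other, and by applying the AM--GM inequality to the loads minus one.
\end{abstract}

\section{Introduction}

People rarely change their plans for a negligible gain. The notion of
$\epsilon$-Nash equilibrium models this: a player stays where she is
unless moving reduces her cost by a factor larger than $1+\epsilon$. The
worst and the best such equilibrium, measured against the social optimum,
give approximate versions of the price of anarchy (PoA) \cite{KP99} and
of the price of stability (PoS) \cite{ADKTWR04}.

For linear congestion games, Christodoulou, Koutsoupias and Spirakis
\cite{CKS08} bounded both quantities as functions of $\epsilon$, in the
atomic and in the non-atomic model. At $\epsilon=0$ their bounds become
three classical constants: $4/3$ for selfish routing \cite{RT02}, $5/2$
for the atomic PoA \cite{AAE05,CK05a}, and $1+1/\sqrt3$ for the atomic
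PoS \cite{CK05b,CFKKM11}.

The last constant is the hardest to explain. It is obtained by mixing two
properties of a potential minimizer in just the right proportions, and
checking that the proportions work is a laborious calculation. Can the
bound be derived directly, with nothing to guess? We show that it can,
for all $\epsilon$ at once.

\subsection{Our contribution and related work}

The main result of \cite{CKS08} consists of the four upper bounds in
Table~\ref{tab:results}. We prove all of them, for arbitrary latencies
$a_ex+b_e$ with $a_e,b_e\ge0$, together with the lower bounds. No proof
relies on an outside result.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|c||c|c|}
\hline
 & Atomic & Non-atomic\\
\hline\hline
Anarchy &
$(1+\epsilon)\dfrac{z^2+3z+1}{2z-\epsilon}$ \ (Section~\ref{sec:apoa}) &
$\dfrac{4(1+\epsilon)}{3-\epsilon}$ if $\epsilon\le1$, else
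$(1+\epsilon)^2$ \ (Section~\ref{sec:npoa})\\[4pt]
\hline
Stability &
$\dfrac{1+\sqrt3}{\epsilon+\sqrt3}$ \ (Section~\ref{sec:apos}) &
$\dfrac{4}{(3-\epsilon)(1+\epsilon)}$ \ (Section~\ref{sec:npos})\\[4pt]
\hline
\end{tabular}
\caption{The bounds of \cite{CKS08}. Here $z$ is the largest integer with
$z^2\le(1+\epsilon)(z+1)$. The second row is for $\epsilon\le1$; beyond
that the PoS is $1$. All entries except the atomic PoS are tight for
every $\epsilon$.}
\label{tab:results}
\end{table}

Our main contribution is the proof for the atomic PoS. The original
argument \cite{CKS08}, which builds on \cite{CK05b,CFKKM11}, has three
steps. It shows that a minimizer of a certain potential is an
$\epsilon$-Nash equilibrium. It adds the local and the global optimality
conditions of this minimizer, with weights that involve $\epsilon$ and
$\sqrt3$. It then verifies the resulting inequality by completing a
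square with irrational coefficients and treating small loads separately.
The shortest later proof that we know is Bil\`o's \cite{Bil18}. It quotes
the first step, removes the constants $b_e$ by a reduction, and exhibits
a solution of a dual linear program, consisting of three functions of
$\epsilon$ and $\sqrt3$. The substitution of these values and the final
integer inequality are left to the reader. Kleer and Sch\"afer
\cite{KS17} extend the technique of \cite{CKS08} to a more general model.

We use the same equilibrium and the same two optimality conditions, but
we do not need this verification. Let $U$ be the total cost that the
players would pay if each were alone, and let $Q$ be the total overlap of
all pairs of players. Then
\[
\text{social cost}=U+2Q,\qquad \text{potential}=U+(1+\epsilon)Q .
\]
In these terms there are no weights to find and no reduction to make,
and $\epsilon$ plays almost no role until the last line. The integer
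inequality turns out to be AM--GM for the loads minus one. It has a free
parameter $r$, and $\sqrt3$ appears only because we solve $r+1/r=4$.

Some ingredients are borrowed. The potential is that of \cite{CKS08} up
to scaling, and for $\epsilon=0$ it is Rosenthal's \cite{Ros73}. The
quick argument that its minimizers are $\epsilon$-Nash equilibria is from
\cite{KS17}. Writing linear costs as sums over pairs is folklore. For
$r=2+\sqrt3$, Lemma~\ref{lem:pos} is a rearrangement of the integer
inequality of \cite{CKS08,Bil18}; what we add is its one-line proof.

The other three entries were easier to begin with, and there we follow
the plan of \cite{CKS08}. For the atomic PoA, we prove their arithmetic
lemma by an identity, which also shows that their lower-bound instance is
tight without computing its ratio. The two non-atomic upper bounds are
condensed versions of their arguments, which go back to
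\cite{BMW56,CSM08}. One family of instances gives the non-atomic PoA
lower bound for all $\epsilon$. The case $\epsilon\le1$ is due to
Roughgarden \cite{Rou05}, and tightness for all $\epsilon$ is in the
journal version \cite{CKS11}. A recent primal-dual treatment of the
non-atomic case is \cite{CJ26}. We do not narrow the gap that
\cite{CKS08} leaves for the atomic PoS when $0<\epsilon<1$.

\section{Definitions}

Throughout, $\epsilon\ge0$ and $s=1+\epsilon$. There is a finite set $E$
of facilities, and facility $e$ has latency $l_e(x)=a_ex+b_e$ with
$a_e,b_e\ge0$. A strategy is a subset of $E$.

In an \emph{atomic} game, each of finitely many players picks a strategy
$A_i$ from her own collection. The load $n_e(A)$ is the number of players
who use $e$ in the profile $A$. Player $i$ pays
$c_i(A)=\sum_{e\in A_i}l_e(n_e(A))$, and the social cost is
$SC(A)=\sum_ic_i(A)=\sum_e\bigl(a_en_e(A)^2+b_en_e(A)\bigr)$.

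In a \emph{non-atomic} game, a flow $f$ splits the rate of each of
finitely many commodities among the strategies of that commodity. The
load $f_e$ is the total amount that uses $e$. Strategy $T$ has latency
$l_T(f)=\sum_{e\in T}l_e(f_e)$, and the social cost is
$C(f)=\sum_e(a_ef_e^2+b_ef_e)$. Selfish routing is the special case in
which the strategies are paths in a network.

\begin{definition}
A profile $A$ is an \emph{$\epsilon$-Nash equilibrium} if
$c_i(A)\le s\,c_i(T,A_{-i})$ for every player $i$ and every strategy $T$
of $i$. A flow $f$ is an $\epsilon$-Nash equilibrium if
$l_T(f)\le s\,l_{T'}(f)$ whenever a commodity uses $T$ and has $T'$ among
its strategies.
\end{definition}

The PoA and the PoS of a game are the largest and the smallest social
cost of an $\epsilon$-Nash equilibrium, divided by the optimal social
cost. For a class of games we take the supremum. In each upper bound we
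compare an equilibrium ($A$ or $f$) with an arbitrary solution ($P$ or
$f^*$). We write $x_e$ for the loads of the first and $y_e$ for the loads
of the second.

\section{Atomic Games -- PoA}\label{sec:apoa}

Let $z$ be the largest integer with $z^2\le s(z+1)$, that is,
$z=\lfloor(1+\epsilon+\sqrt{5+6\epsilon+\epsilon^2})/2\rfloor\ge1$. By
maximality $s<(z+1)^2/(z+2)<z+1$, so $2z-\epsilon=2z+1-s$ is positive.

\begin{lemma}\label{lem:poa}
For all integers $x,y\ge0$,
\[
(2z+1)\,y(x+1)\le x^2+(z^2+3z+1)\,y^2,
\]
with equality when $y=1$ and $x\in\{z,z+1\}$.
\end{lemma}

\begin{proof}
This is clear for $y=0$. Otherwise let $d=(z+1)y-x$, an integer. The
right side minus the left side is $d(d-1)+(y-1)(x+zy)$. Both terms are
nonnegative, and both vanish in the stated cases.
\end{proof}

\begin{theorem}[Atomic-PoA-Upper-Bound]
Every $\epsilon$-Nash equilibrium $A$ and every profile $P$ satisfy
\[
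SC(A)\le(1+\epsilon)\frac{z^2+3z+1}{2z-\epsilon}\,SC(P).
\]
\end{theorem}

\begin{proof}
Sum the conditions $c_i(A)\le s\,c_i(P_i,A_{-i})$. Then apply
Lemma~\ref{lem:poa} to the terms with $a_e$, and $2z+1\le z^2+3z+1$ to
the terms with $b_e$:
\begin{equation}\label{eq:poa}
SC(A)\le s\sum_e y_e\bigl(a_e(x_e+1)+b_e\bigr)
\le\frac{s}{2z+1}\Bigl(SC(A)+(z^2+3z+1)\,SC(P)\Bigr).
\end{equation}
Solve for $SC(A)$.
\end{proof}

\begin{theorem}[Atomic-PoA-Lower-Bound]
For every $\epsilon\ge0$, some game attains this bound.
\end{theorem}

\begin{proof}
The players are the elements of $\mathbb Z_{z+2}$. For $k\in\{z,z+1\}$
and $j\in\mathbb Z_{z+2}$ there is a facility $(k,j)$ with latency
$w_kx$, where
\[
w_z=(z+1)^2-s(z+2)>0,\qquad w_{z+1}=s(z+1)-z^2\ge0 .
\]
Player $i$ has two disjoint strategies, $P_i=\{(z,i),(z+1,i)\}$ and
$A_i=\{(k,i+j):k\in\{z,z+1\},\ 1\le j\le k\}$. Facility $(k,j)$ has load
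$k$ in $A$ and load $1$ in $P$. Hence
\[
c_i(A)-s\,c_i(P_i,A_{-i})=\sum_kw_k\bigl(k^2-s(k+1)\bigr)
=-w_zw_{z+1}+w_{z+1}w_z=0 .
\]
So $A$ is an $\epsilon$-Nash equilibrium, and the first inequality in
\eqref{eq:poa} is an equality. By Lemma~\ref{lem:poa}, so is the second.
\end{proof}

\section{Non-atomic Games -- PoA}\label{sec:npoa}

With real loads, AM--GM takes the place of Lemma~\ref{lem:poa}.

\begin{theorem}[Nonatomic-PoA-Upper-Bound]
Let $\lambda\ge1$ and $4\lambda>s$. Every $\epsilon$-Nash flow $f$ and
every flow $f^*$ satisfy
$C(f)\le\frac{4\lambda^2s}{4\lambda-s}\,C(f^*)$. In particular, the PoA
is at most $\frac{4(1+\epsilon)}{3-\epsilon}$ for $\epsilon\le1$, and at
most $(1+\epsilon)^2$ for $\epsilon\ge1$.
\end{theorem}

\begin{proof}
Freeze the latencies at $l_e(x_e)$. Within each commodity, a unit of $f$
pays at most $s$ times the cheapest latency, and a unit of $f^*$ pays at
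least the cheapest latency. Using $xy\le x^2/(4\lambda)+\lambda y^2$ and
$\lambda\ge1$, we get
\[
C(f)\le s\sum_e(a_ex_e+b_e)\,y_e\le\frac{s}{4\lambda}\,C(f)+s\lambda\,C(f^*).
\]
Solve for $C(f)$. The two special cases are $\lambda=1$ and
$\lambda=s/2$.
\end{proof}

\begin{theorem}[Nonatomic-PoA-Lower-Bound]
Both bounds are tight throughout their ranges of $\epsilon$.
\end{theorem}

\begin{proof}
Take positive integers $p,q$ with $t=q/p\le1/s$. Place $p$ facilities of
latency $x$ on a ring, and add one facility of constant latency $p/s-q$.
A single commodity of rate $1$ may use either the whole ring, or any $q$
consecutive ring facilities together with the constant one. If all flow
uses the whole ring, it pays $p$ and every alternative costs $p/s$, so
this is an $\epsilon$-Nash equilibrium. Spreading the flow evenly over
the $p$ alternatives costs $qt+p/s-q$. The PoA is therefore at least
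$1/(t^2-t+1/s)$. For $s\le2$, take $p=2$ and $q=1$ (this is Braess's
network) to get $4s/(4-s)$. For $s\ge2$, take $t=1/s$ to get $s^2$, or
let $t$ increase to $1/s$ if $s$ is irrational.
\end{proof}

\section{Atomic Games -- PoS}\label{sec:apos}

For $T\subseteq E$ let $u(T)=\sum_{e\in T}(a_e+b_e)$ and
$a(T)=\sum_{e\in T}a_e$. A player pays $a_e+b_e$ for using $e$ alone, and
a further $a_e$ for each other user. Thus
$c_i(A)=u(A_i)+\sum_{j\ne i}a(A_i\cap A_j)$. Put
\[
U(A)=\sum_iu(A_i),\qquad
Q(A)=\sum_{i<j}a(A_i\cap A_j)=\sum_ea_e\binom{n_e(A)}2 .
\]
Then $SC=U+2Q$, and we define the potential $\Phi=U+sQ$. For two profiles
$A$ and $P$, let $M=\sum_{i,j}a(P_i\cap A_j)=\sum_ea_ex_ey_e$.

\begin{theorem}\label{thm:potential}
A profile $A$ that minimizes $\Phi$ is an $\epsilon$-Nash equilibrium,
and for every profile $P$,
\begin{equation}\label{eq:local}
U(A)+2s\,Q(A)\le U(P)+sM .
\end{equation}
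\end{theorem}

\begin{proof}
If player $i$ plays $T$ against $A_{-i}$, the terms of $\Phi$ that
involve her add up to $h_i(T)=u(T)+s\sum_{j\ne i}a(T\cap A_j)$. So $A_i$
minimizes $h_i$, and
$c_i(A)\le h_i(A_i)\le h_i(T)\le s\,c_i(T,A_{-i})$. Summing
$h_i(A_i)\le h_i(P_i)$ over $i$ gives \eqref{eq:local}.
\end{proof}

It remains to estimate $M$, which we do by AM--GM applied to $x-1$ and
$y-1$.

\begin{lemma}\label{lem:pos}
For all integers $x,y\ge0$ and every real $r\ge2$,
\[
x(y-1)\le\frac1r\binom x2+r\binom y2 .
\]
\end{lemma}

\begin{proof}
If $x=0$ or $y=0$, the left side is at most $0$. Otherwise it equals
\[
(x-1)(y-1)+(y-1)\le\frac{(x-1)^2}{2r}+\frac r2(y-1)^2+\frac r2(y-1)
\le\frac1r\binom x2+r\binom y2 .\qedhere
\]
\end{proof}

\begin{theorem}[Atomic-PoS-Upper-Bound]\label{thm:pos}
For $0\le\epsilon\le1$, the PoS of atomic games is at most
$\dfrac{1+\sqrt3}{\epsilon+\sqrt3}$.
\end{theorem}

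\begin{proof}
Let $A$ minimize $\Phi$, let $P$ be optimal, and put
\[
\Delta=Q(A)-Q(P),\qquad g=\Phi(P)-\Phi(A)\ge0 .
\]
Take $r=2+\sqrt3$, so that $1/r=4-r$. Multiply Lemma~\ref{lem:pos} by
$a_e$ and sum over $e$. Since $\sum_ea_ex_e\le U(A)$,
\[
M\le U(A)+(4-r)\,Q(A)+r\,Q(P)=SC(A)+2Q(A)-r\Delta .
\]
Together with \eqref{eq:local}, this gives
\[
r\Delta-SC(A)\le2Q(A)-M\le\frac{U(P)-U(A)}s=\Delta+\frac gs\le\Delta+g ,
\]
that is, $(1+\sqrt3)\Delta\le SC(A)+g$. Finally, $SC=\Phi+(1-\epsilon)Q$,
so
\[
SC(A)-SC(P)=(1-\epsilon)\Delta-g
\le\frac{1-\epsilon}{1+\sqrt3}\bigl(SC(A)+g\bigr)-g
\le\frac{1-\epsilon}{1+\sqrt3}\,SC(A).
\]
Hence $(\epsilon+\sqrt3)\,SC(A)\le(1+\sqrt3)\,SC(P)$.
\end{proof}

At $\epsilon=1$ the bound is $1$. Increasing $\epsilon$ only adds
equilibria, so the PoS is $1$ for all $\epsilon\ge1$. For completeness we
include the lower bound of \cite{CKS08}, using their construction. The
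closed form stated there comes from maximizing the following expression
over $\lambda$.

\begin{theorem}[Atomic-PoS-Lower-Bound]
Let $\beta=s/(1+s)$. For every $\lambda>0$, the PoS of atomic games is at
least
\[
\frac{(1+\lambda)^2+\beta}{\lambda^2+s\lambda+2s\beta}.
\]
\end{theorem}

\begin{proof}
A facility $o$ has latency $x$, and $m$ players have $\{o\}$ as their
only strategy. There are $n$ further players, a facility $(i,j)$ of
latency $\beta x$ for each ordered pair of distinct such players, and a
facility $o'$ of constant latency $\alpha$. Player $i$ chooses between
$A_i=\{o\}\cup\{(i,j):j\ne i\}$ and $P_i=\{o'\}\cup\{(j,i):j\ne i\}$. If
$k$ of the other $n-1$ players choose their $A$-strategy, these two
options cost, respectively,
\[
m+1+2\beta(n-1)+(1-\beta)k\qquad\text{and}\qquad\alpha+\beta(n-1)+\beta k .
\]
As $\beta=s(1-\beta)$, we can fix $\alpha>0$ so that, for every $k$, the
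second cost is $1$ plus $s$ times the first. Then $A$ is the only
$\epsilon$-Nash equilibrium, and
\[
SC(A)=(m+n)^2+\beta n(n-1),\qquad
SC(P)=m^2+n+sn\bigl(m+1+2\beta(n-1)\bigr).
\]
Let $n\to\infty$ with $m/n\to\lambda$.
\end{proof}

For $\epsilon=0$ and $\lambda=(\sqrt3-1)/2$ this equals $1+1/\sqrt3$,
which matches Theorem~\ref{thm:pos}. For every $\epsilon<1$ it exceeds
$1$ when $\lambda$ is large.

\section{Non-atomic Games -- PoS}\label{sec:npos}

As in the previous section, the potential multiplies the congestion term
by $s$:
\[
\Phi(f)=\sum_e\Bigl(b_ef_e+\frac s2\,a_ef_e^2\Bigr).
\]
It has a minimizer, because the set of flows is compact. This time local
optimality is enough.

\begin{theorem}[Nonatomic-PoS-Upper-Bound]
For $0\le\epsilon\le1$, the PoS of non-atomic games is at most
$\frac4{(3-\epsilon)(1+\epsilon)}$. In particular, it is $1$ for
$\epsilon\ge1$.
\end{theorem}

\begin{proof}
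Let $f$ minimize $\Phi$. The derivative of $\Phi$ with respect to the
flow on strategy $T$ is $h(T)=\sum_{e\in T}(sa_ex_e+b_e)$. So each
commodity uses only strategies that minimize $h$ among its own. Since
$l_T(f)\le h(T)\le s\,l_T(f)$, the flow $f$ is an $\epsilon$-Nash
equilibrium. Now sum $h$ over $f$ and over an optimal flow $f^*$, and use
$sxy\le s^2x^2/4+y^2$:
\[
\sum_e(sa_ex_e+b_e)\,x_e\le\sum_e(sa_ex_e+b_e)\,y_e
\le\frac{s^2}4\sum_ea_ex_e^2+C(f^*).
\]
As $s-s^2/4\le1$, it follows that $(s-s^2/4)\,C(f)\le C(f^*)$, and
$s-s^2/4=(3-\epsilon)(1+\epsilon)/4$.
\end{proof}

The matching instance is the Pigou network used in \cite{CKS08}.

\begin{theorem}[Nonatomic-PoS-Lower-Bound]
For $0\le\epsilon\le1$, two parallel links attain this bound.
\end{theorem}

\begin{proof}
Route one unit over two links with latencies $x$ and $s$. If the second
link carries any flow, the first has latency below $1$, and the
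equilibrium condition fails. So the only $\epsilon$-Nash flow uses the
first link alone and costs $1$. Sending $s/2$ over the first link and the
rest over the second costs $s^2/4+s(1-s/2)=s-s^2/4$.
\end{proof}

\end{document}
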